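\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\simp}{\sigma_{\mathrm{imp}}}
\newcommand{\sloc}{\sigma_{\mathrm{loc}}}
\newcommand{\lo}{\underline{\Lambda}}
\newcommand{\up}{\overline{\Lambda}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A Berestycki--Busca--Florent formula for rough volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
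\maketitle

\begin{abstract}
We determine how implied volatility and local volatility are related at short maturity when volatility is rough. No dynamics are prescribed for the variance: we assume only a H\"older-type moment bound of index $H\in(0,1/2]$ and a nondegeneracy condition. First, we show that along the log-strikes $yt^{1/2-H}$ the implied volatility converges if and only if the local volatility does, and if and only if Varadhan's formula holds for the density. Second, we prove that the two limits determine each other through an explicit equation, which is the harmonic mean formula when $H=1/2$. The local volatility converges for all but countably many $y$, whether or not the most likely path is unique. Finally, we apply the results to the rough Bergomi model with arbitrary correlation and to the rough Heston model. For $H<1/2$, this convergence had been proved only near the money in one-factor Gaussian models.
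\end{abstract}

\section{Introduction}
In a rough volatility model, the volatility of an asset price has a regularity index $H$ below one half. Such models reproduce the power law of the at-the-money skew seen in equity options \cite{Fu}. Their implied volatility $\simp(t,k)$ has a nontrivial short-maturity limit $\chi(y)$ along the log-strikes $k=yt^{1/2-H}$. This follows from a large deviation principle (LDP), which is available for many models \cite{FZ,BFGMS,FGS,JP,FT}. Much less is known about the local volatility $\sloc(t,k)$ of Dupire and Gy\"ongy \cite{Du,Gy}, although it is needed to calibrate a local stochastic volatility model. It is an expectation conditioned on a null event, and so an LDP alone does not control it.

For classical models, the two surfaces are linked by the formula of Berestycki, Busca and Florent \cite{BBF,BBF2}, known as the BBF formula: at short maturity, the implied volatility is the harmonic mean of the local volatility between the spot and the strike. De Marco and Friz \cite{DF} identified the limit of the local volatility of a diffusion model when the most likely path to the strike is unique. Bourgey, De Marco, Friz and Pigato \cite{BDFP} initiated the study of the rough case. When the volatility is a function of one Riemann--Liouville process, they proved that $\sloc(t,yt^{1/2-H})$ has a limit $\Sigma(y)$ for sufficiently small $y$, where the most likely path is known to be unique. They also found that the ratio of the local and implied skews is $H+3/2$, so that the harmonic mean formula fails; see also \cite{AGP}. Dall'Acqua, Longoni and Pallavicini \cite{DLP} expressed $\Sigma$ in terms of $\chi$ for the rough Heston model by a formal passage to the limit in Dupire's formula. These works leave open whether the local volatility converges away from the money or outside the one-factor Gaussian class, and whether its limit determines the implied volatility as in \cite{BBF}.

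We answer these questions for log-prices of the form
\begin{equation}\label{model}
\D X_t=\sqrt{V_t}\,\D B_t-\tfrac12V_t\,\D t,\qquad X_0=0,
\end{equation}
where $B$ is a Brownian motion and $V$ is a continuous adapted process that satisfies a moment bound and a nondegeneracy condition. Put $\beta=1/2-H$. We prove that $\chi$ exists if and only if $\Sigma$ exists, and that $\chi$ is then the unique solution of
\begin{equation}\label{bbf}
\frac{y}{\chi(y)}=\int_0^y\frac{\beta\chi(x)+\sqrt{\beta^2\chi(x)^2+2H\Sigma(x)^2}}{\Sigma(x)^2}\,\D x .
\end{equation}
For $H=1/2$ the integrand is $1/\Sigma$, and \eqref{bbf} is the BBF formula. The assumptions hold for
\begin{enumerate}
\item[-] the rough Bergomi model \cite{BFG} with any correlation in $[-1,1]$;
\item[-] its multi-factor and local stochastic volatility versions;
\item[-] the rough Heston model \cite{ER};
\item[-] the quadratic rough Heston model \cite{GJR}.
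\end{enumerate}

Let us indicate why neither the dynamics of $V$ nor the uniqueness of the most likely path matters. Suppose that $X_t$ is near $k$ with probability about $e^{-L(t,k)}$, where $L(t,k)=t^{-2H}\Lambda(kt^{-\beta})$. Take any most likely scenario that ends at $k$, and let $a$ be its terminal variance. Over a very short interval, $X$ is close to a Brownian motion with variance $a$, whatever its past. Prolonging the scenario therefore suggests $\partial_tL+\frac a2(\partial_kL)^2\le0$, and cutting it short suggests the opposite inequality. With $k=yt^\beta$, this reads
\begin{equation}\label{eik}
\tfrac12\,a\,\Lambda'(y)^2=2H\Lambda(y)+\beta y\Lambda'(y).
\end{equation}
Thus all most likely scenarios should end with the same variance, and we need to follow only the pair $(X,V)$. To make this rigorous, we show that $\Lambda$ is semiconcave and prove a local limit theorem that permits conditioning on $X_t=k$. Neither step uses Malliavin calculus.

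Section~2 gives the assumptions and the main theorems. Section~3 applies them to specific models and shows that exceptional strikes can occur. The main theorems are proved in Section~4, with auxiliary arguments in the appendices.

\section{The BBF formula under rough volatility}
\subsection{Definition}
We fix $H\in(0,1/2]$ and $\beta=1/2-H$, and work on a filtered probability space $(\Omega,\mathcal F,\PP,\{\mathcal F_t\})$ with the usual conditions. In \eqref{model}, $B$ is an $\{\mathcal F_t\}$-Brownian motion, and $V$ is continuous, adapted and nonnegative, with deterministic initial value $V_0=\sigma_0^2$, $\sigma_0>0$. We write $\|\cdot\|_q$ for the norm of $L^q(\PP)$.

\begin{definition}\label{def}
The model is \emph{$H$-regular} if there are $\gamma\in(0,1/2]$ and $C>0$ such that, for all small $\tau>0$ and $q=\tau^{-2H}$,
\begin{equation}\label{reg}
\|V_t-V_s\|_q\le C\Big(\frac{t-s}{\tau}\Big)^{\gamma},\qquad 0\le s\le t\le\tau .
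\end{equation}
It is \emph{nondegenerate} if at least one of the following holds.
\begin{enumerate}
\item[(N1)] For all small $\tau$ and $q=\tau^{-2H}$, we have $\sup_{t\le\tau}\|1/V_t\|_q\le C$.
\item[(N2)] $B=\rho W+\sqrt{1-\rho^2}\,W^\perp$ with $|\rho|<1$, where $(W,W^\perp)$ is a standard two-dimensional $\{\mathcal F_t\}$-Brownian motion and $W^\perp$ is independent of $(V,W)$.
\end{enumerate}
\end{definition}

\begin{remark}
If $\|V_t-V_s\|_q\le C\sqrt q\,(t-s)^H$ for these values of $q,s,t$, then \eqref{reg} holds with $\gamma=H$. Condition (N1) allows perfect correlation, and (N2) allows $V$ to vanish. We do not assume that $e^X$ is a true martingale or has a moment of order greater than one.
\end{remark}

In Sections~2 and~4, the model is always $H$-regular and nondegenerate. The next proposition, proved in Section~\ref{sec:local}, makes the local volatility well defined at each strike.

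\begin{proposition}\label{dens}
For all small $t>0$ and all Lipschitz functions $\varphi$, the measure $\E[\varphi(V_t);X_t\in\D k]$ has a continuous density $f_t^\varphi$.
\end{proposition}

Let $f_t=f_t^1$ be the density of $X_t$. We set $\E[\varphi(V_t)\,|\,X_t=k]=f_t^\varphi(k)/f_t(k)$, with the value $0$ if $f_t(k)=0$, and
\[
\sloc(t,k):=\E[V_t\,|\,X_t=k]^{1/2}.
\]
For $k\ne0$, $\simp(t,k)\in[0,\infty)$ is the Black--Scholes volatility that reproduces the out-of-the-money price. This price is $\E[(e^{X_t}-e^k)^+]$ if $k>0$ and $\E[(e^k-e^{X_t})^+]$ if $k<0$.

\subsection{Implied volatility and local volatility}
The following two theorems are our main results. Both are proved in Section~\ref{sec:main}.

\begin{theorem}\label{equiv}
Let $J$ be an open interval containing $0$. The following statements about $t\to0$ are equivalent.
\begin{enumerate}
\item[(a)] For every $y\in J\setminus\{0\}$, $\simp(t,yt^\beta)$ has a positive limit $\chi(y)$.
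\item[(b)] For every $y\in J$, $-t^{2H}\log f_t(yt^\beta)$ has a finite limit $\Lambda(y)$.
\item[(c)] For almost every $y\in J$, $\sloc(t,yt^\beta)$ has a limit $\Sigma(y)$, and $1/\Sigma$ is essentially bounded on compact subsets of $J$.
\end{enumerate}
If $t^{-\beta}X_t$ satisfies the LDP with speed $t^{-2H}$ and rate function $\Lambda$, then $J=\{\Lambda<\infty\}$ is an open interval containing $0$, and (a)--(c) hold on it with this $\Lambda$.
\end{theorem}

\begin{theorem}\label{formula}
Suppose that the statements of Theorem~\ref{equiv} hold on $J$.
\begin{enumerate}
\item[(i)] The function $\Lambda$ is locally Lipschitz. At every $y\in J\setminus\{0\}$ it equals $y^2/(2\chi(y)^2)$ and has one-sided derivatives, with
\[
y\Lambda'_\pm(y)>0,\qquad \Lambda'_+(y)\le\Lambda'_-(y).
\]
The set $\mathcal K$ of points $y\neq0$ at which they differ is at most countable.
\item[(ii)] Define $\Sigma_\pm>0$ by $\Sigma_\pm(0)=\sigma_0$ and
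\begin{equation}\label{Spm}
\Sigma_\pm(y)^2=\frac{4H\Lambda(y)+2\beta y\Lambda'_\pm(y)}{\Lambda'_\pm(y)^2},\qquad y\neq0 .
\end{equation}
Let $\mathcal A(y)$ be the closed interval with endpoints $\Sigma_\pm(y)^2$. Whenever $y_t\to y\in J$,
\begin{equation}\label{conc}
\lim_{t\to0}\E\big[\dist(V_t,\mathcal A(y))\,\big|\,X_t=y_tt^\beta\big]=0 .
\end{equation}
In particular, $\sloc(t,y_tt^\beta)\to\Sigma(y):=\Sigma_\pm(y)$ for every $y\in J\setminus\mathcal K$. If also $y\ne0$, then
\begin{equation}\label{inv}
\Sigma(y)=\chi(y)\,\frac{\sqrt{1-2\beta y\chi'(y)/\chi(y)}}{1-y\chi'(y)/\chi(y)} .
\end{equation}
\item[(iii)] With $\chi(0):=\sigma_0$, the function $\chi$ is the unique positive continuous solution of \eqref{bbf} on $J$.
\end{enumerate}
\end{theorem}

By \eqref{conc}, outside $\mathcal K$ the spot variance is asymptotically a deterministic function of the price. At a point of $\mathcal K$, the theorem locates the limit points of the local volatility but does not assert convergence. Linearizing \eqref{bbf} gives the skew rule; see Appendix~\ref{app:skew}.

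\begin{corollary}\label{skew}
In the setting of Theorem~\ref{formula}, suppose that $\Sigma(y)=\sigma_0+sy+o(y)$ as $y\to0$ outside $\mathcal K$, for some $s\in\R$. This is the case if $\chi$ is $C^1$ near $0$. Then $\chi'(0)$ exists and $s=(H+3/2)\chi'(0)$.
\end{corollary}

\begin{remark}[A comparison with \cite{BDFP}]
Theorem~3.3 of \cite{BDFP} assumes that $V_t$ is a function of a Riemann--Liouville process, that $|\rho|<1$, and that $y\ne0$ is small. The limit is given there as the terminal volatility of the unique most likely path. Theorem~\ref{formula} removes these restrictions and computes the limit from the smile. Corollary~\ref{skew} extends Corollary~3.4 of \cite{BDFP}. As there, $t$ tends to $0$ before $y$ does; for the other order, see \cite{AGP}.
\end{remark}

\begin{remark}
Formula \eqref{inv} was obtained formally for the rough Heston model in \cite[(26)]{DLP}, and a related differential equation underlies the rough SABR approximation \cite{FG}. Our contributions are its proof in a general model and the converse passage from $\Sigma$ to $\chi$. The eikonal equation of \cite{MRTZ} is a backward equation on path space, whereas \eqref{eik} is a forward equation for one marginal.
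\end{remark}

\section{Rough volatility models}
\subsection{Volterra factors}
Let $\mathbf W$ be a multidimensional $\{\mathcal F_t\}$-Brownian motion, and let $Y$ be a continuous vector-valued process with
\[
Y_t=Y_0+\int_0^t(t-s)^{H-1/2}(b_s\,\D s+c_s\,\D \mathbf W_s),
\]
where $Y_0$ is deterministic and $b,c$ are progressively measurable. Suppose that
\begin{equation}\label{factor}
V_t=\sigma(X_t)^2\phi(t^{2H},Y_t),
\end{equation}
where $\phi$ is $C^1$, and $\sigma>0$ is Lipschitz with $\sigma$ and $1/\sigma$ bounded. The following is proved in Appendix~\ref{app:reg}.

\begin{proposition}\label{check}
Assume one of the following:
\begin{enumerate}
\item[(i)] $|b|+|c|\le C(1+|Y|)$, and $\phi,\nabla\phi$ grow at most polynomially;
\item[(ii)] $b,c$ are bounded, and $\phi,\nabla\phi$ grow at most exponentially.
\end{enumerate}
Then the model is $H$-regular. If moreover $\phi>0$ and $1/\phi$ satisfies the same growth condition, then (N1) holds.
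\end{proposition}

Case (i) contains the rough Heston model and the quadratic rough Heston model, the latter having $\phi$ bounded below by a positive constant. Case (ii) contains multi-factor Bergomi models.

\subsection{The rough Bergomi model}
Let $H<1/2$, $\rho\in[-1,1]$ and $B=\rho W+\sqrt{1-\rho^2}W^\perp$, where $(W,W^\perp)$ is a standard Brownian motion. For $h\in L^2([0,1])$, put
\[
\hat W_t=\sqrt{2H}\int_0^t(t-s)^{H-1/2}\D W_s,\qquad \hat h_t=\sqrt{2H}\int_0^t(t-s)^{H-1/2}h_s\,\D s .
\]
We use the following LDP, which is Theorem~3.6 of Fukasawa and Takano \cite{FT} evaluated at the terminal time; see also \cite{FZ,BFGMS}. For smooth $\phi_0$, the family $t^{-\beta}\int_0^t\phi_0(\hat W_s)\D B_s$ satisfies the LDP with speed $t^{-2H}$ and good rate function
\begin{equation}\label{rate}
\Lambda(y)=\inf\Big\{\frac{\|h\|_{L^2}^2+\|h^\perp\|_{L^2}^2}2\ \Big|\ \int_0^1\phi_0(\hat h_s)\big(\rho h_s+\sqrt{1-\rho^2}\,h^\perp_s\big)\D s=y\Big\}.
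\end{equation}

\begin{theorem}\label{bergomi}
Let $V$ be given by \eqref{factor} with $Y=\hat W$, where $\phi$ is smooth and positive, and $\phi,\nabla\phi,1/\phi$ grow at most exponentially. Define $\Lambda$ by \eqref{rate} with $\phi_0=\sigma(0)\sqrt{\phi(0,\cdot)}$. Then (a)--(c) and Theorem~\ref{formula} hold on $J=\{\Lambda<\infty\}$, which is $\R$ if $|\rho|<1$.
\end{theorem}
\begin{proof}
Proposition~\ref{check} applies. The estimates in its proof give
\[
\sup_{s\le t}\|\sqrt{V_s}-\phi_0(\hat W_s)\|_q=O(t^\beta+t^{2H}),\qquad q=t^{-2H}.
\]
The Burkholder--Davis--Gundy (BDG) inequality, whose constant is $O(\sqrt q)$, then shows that $t^{-\beta}\|X_t-\int_0^t\phi_0(\hat W)\D B\|_q\to0$. By Markov's inequality, the two rescaled families are exponentially equivalent. Hence $t^{-\beta}X_t$ satisfies the LDP with rate function $\Lambda$, and Theorem~\ref{equiv} applies.
\end{proof}

The rough Bergomi model is the case $\sigma=1$, $\phi(u,x)=\sigma_0^2e^{\eta x-\eta^2u/2}$.

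\begin{remark}[The set $\mathcal K$ can be nonempty]
Take $\rho=0$ and $V_t=\phi(\hat W_t)$, where $\phi\ge1$ is smooth and nonconstant, $\phi$ and $\phi'$ are bounded, and $\phi=1$ on $[-1,1]$. With $w(h)=\int_0^1\phi(\hat h_s)\D s$, we have
\[
\Lambda(y)=\min_h\Big\{\frac{\|h\|_{L^2}^2}{2}+\frac{y^2}{2w(h)}\Big\}\le \frac{y^2}2 .
\]
Since $|\hat h|\le\|h\|_{L^2}$, equality holds for $|y|\le1$. It fails for large $y$; let $y_*$ be the largest point of equality. For $y>y_*$, a minimizer has $\|h\|_{L^2}>1$, and so $\Lambda'_+(y)\le y/w(h)<y-1/y$. Hence
\[
\Lambda'_+(y_*)\le y_*-1/y_*<y_*\le\Lambda'_-(y_*),
\]
and the limiting local volatility jumps at $y_*$.
\end{remark}

\subsection{The rough Heston model}
Let $H<1/2$, $\lambda\ge0$ and $\bar V,\xi>0$. Let $(V,W)$ be a nonnegative weak solution of
\[
V_t=\sigma_0^2+\int_0^t\frac{(t-s)^{H-1/2}}{\Gamma(H+1/2)}\big(\lambda(\bar V-V_s)\,\D s+\xi\sqrt{V_s}\,\D W_s\big),
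\]
and let $B$ be as in (N2). In this model there are no exceptional strikes.

\begin{theorem}\label{heston}
In the rough Heston model, (a)--(c) and Theorem~\ref{formula} hold with $J=\R$ and $\mathcal K=\emptyset$. The convergence $\sloc(t,yt^\beta)\to\Sigma(y)$ is locally uniform on $\R$, and
\[
\Sigma'(0)=\Big(H+\frac32\Big)\chi'(0)=\frac{\rho\xi}{2\sigma_0\Gamma(H+3/2)} .
\]
\end{theorem}
\begin{proof}
The model is $H$-regular by Proposition~\ref{check}. Let $\mathcal J^r$ denote fractional integration of order $r$. After rescaling, the affine transform formula \cite{ER,GGP} reads
\[
t^{2H}\log\E\big[e^{pt^{-2H}t^{-\beta}X_t}\big]=\sigma_0^2\mathcal J^\beta\psi(1)+t^{1-\beta}\lambda\bar V\mathcal J^1\psi(1),
\]
provided that the solution of
\[
\psi=\mathcal J^{1-\beta}\Big(\frac{p^2}2+p\rho\xi\psi+\frac{\xi^2}2\psi^2-t^{1-\beta}\Big(\frac p2+\lambda\psi\Big)\Big)
\]
exists on $[0,1]$. For $t=0$, it is shown in \cite[Section~3.2]{FGS} that the solution exists for $p$ in a bounded open interval containing $0$. It is also shown there that $G(p)=\sigma_0^2\mathcal J^\beta\psi(1)$ is differentiable on that interval and tends to $\infty$ at its endpoints. By continuous dependence of $\psi$ on the parameter $t^{1-\beta}$, the rescaled cumulant function converges to $G$ on the interval. By convexity it tends to $\infty$ elsewhere. The G\"artner--Ellis theorem gives the LDP with a finite convex rate function $\Lambda$; for $\lambda=0$ this is \cite[Theorem~3.3]{FGS}.

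Convexity gives $\Lambda'_-\le\Lambda'_+$, and Theorem~\ref{formula}(i) gives the reverse inequality. Thus $\mathcal K=\emptyset$. The convergence is locally uniform because it holds along every convergent $y_t$. Finally, by \cite[Section~3.4]{FGS}, $\chi$ is given near $0$ by a power series with $\chi'(0)=\rho\xi/(2\sigma_0\Gamma(H+5/2))$, so Corollary~\ref{skew} applies.
\end{proof}

This proves the formal result of \cite{DLP} and the expectation stated in \cite[Remark~3.6]{BDFP}.

\section{Proofs of main theorems}
\subsection{Rate functions along subsequences}
For small $\tau>0$ and $t\in[0,2]$, put
\[
\epsilon=\tau^H,\qquad q=\frac1{2\epsilon^2},\qquad Z_t=\tau^{-\beta}X_{\tau t},\qquad U_t=V_{\tau t}.
\]
We again write $\mathcal F_t$ and $B_t$ for $\mathcal F_{\tau t}$ and $\tau^{-1/2}B_{\tau t}$. Then
\begin{equation}\label{Z}
\D Z_t=\epsilon\sqrt{U_t}\,\D B_t-\mu U_t\,\D t,\qquad \mu=\tfrac12\tau^{1-\beta}\le\epsilon^2 .
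\end{equation}
Since $q\le(2\tau)^{-2H}$, \eqref{reg} and the BDG inequality give
\[
\|U_t-U_s\|_q+\|Z_t-Z_s\|_q\le C|t-s|^\gamma .
\]
Let $\nu=\gamma/2$, and let $[\cdot]_\nu$ be the $\nu$-H\"older seminorm on $[0,2]$. Kolmogorov's criterion, whose constant is uniform in $q\ge4/\gamma$, gives $\|[U]_\nu+[Z]_\nu\|_q\le C$. By Markov's inequality, for each $M>0$ there is $R_M\ge1$ such that, for small $\tau$,
\begin{equation}\label{tight}
\PP\big[[U]_\nu+[Z]_\nu+\sup U+\sup|Z|\ge R_M\big]\le e^{-(M+1)/\epsilon^2}.
\end{equation}

Thus $(Z,U)$ is exponentially tight in $C([0,2],\R^2)$. By \cite[Lemma~4.1.23]{DZ}, every sequence $\tau\to0$ has a subsequence along which $(Z,U)$ satisfies the LDP with speed $\epsilon^{-2}$ and some good rate function $I$. We call any such $I$ a \emph{limit action}. Once $I$ is fixed, limits in $\tau$ are taken along its sequence. Set
\[
\ell(t,y,a)=\inf\{I(z,v)\mid z_t=y,\ v_t=a\},\qquad L(t,y)=\inf_a\ell(t,y,a).
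\]
These are the good rate functions of $(Z_t,U_t)$ and $Z_t$. If $L(t,y)<\infty$, there is a path $(z,v)$ with $z_t=y$ and $I(z,v)=L(t,y)$. We call it a \emph{minimizer} for $(t,y)$.

By \eqref{tight} and the LDP lower bound, $I(z,v)\le M$ implies
\begin{equation}\label{level}
z_0=0,\qquad |z|\le R_M,\qquad 0\le v\le R_M,\qquad [v]_\nu\le R_M .
\end{equation}
Under (N1) it also implies $v\ge1/R_M$, after enlarging $R_M$. The constant $R_M$ does not depend on $I$.

Replacing $\tau$ by $t\tau$ replaces $Z_s$ by $t^{-\beta}Z_{ts}$. Therefore, for every $I$ and $t\in(0,2]$, there is a limit action $I^*$ whose function $L^*$ satisfies
\begin{equation}\label{scale}
L^*(s,y)=t^{2H}L(ts,t^\beta y),\qquad s\vee ts\le2 .
\end{equation}

\begin{lemma}\label{back}
Every limit action has the following properties.
\begin{enumerate}
\item[(i)] If $I(z,v)<\infty$, $0\le s_0<\dots<s_n\le2$ and $\lambda_1,\dots,\lambda_n\in\R$, then
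\[
\ell(s_0,z_{s_0},v_{s_0})+\sum_{i=1}^n\Big(\lambda_i(z_{s_i}-z_{s_{i-1}})-\frac{\lambda_i^2}2\int_{s_{i-1}}^{s_i}v_r\,\D r\Big)\le I(z,v).
\]
\item[(ii)] $L(t,y)$ is nonincreasing in $t$ and nondecreasing in $|y|$ on each half-line. It vanishes exactly when $y=0$.
\item[(iii)] If $n\ge2$ and $I(z,v)<n^{-2H}$, then $\sup|v-\sigma_0^2|\le Cn^{-\gamma}$, with $C$ independent of $I$ and $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Denote the sum by $\Phi(z,v)$. By \eqref{Z}, $\exp\{\epsilon^{-2}\Phi(Z+\mu\int_0^\cdot U,U)\}$ is the terminal value of an exponential local martingale that equals $1$ at time $s_0$. Its conditional expectation given $\mathcal F_{s_0}$ is therefore at most $1$. Let $O$ be the open ball of radius $\kappa$ around $(z,v)$. For small $\tau$, we obtain
\[
\PP[(Z,U)\in O]\le e^{-(\Phi(z,v)-C\kappa)/\epsilon^2}\,\PP\big[|Z_{s_0}-z_{s_0}|\vee|U_{s_0}-v_{s_0}|\le\kappa\big].
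\]
Apply the LDP lower bound on the left and the upper bound on the right, and let $\kappa\to0$.

(ii) Let $s<t$ and $T=\inf\{r\ge s\mid U_r\ge R_M\}\wedge t$. Then $\E[|Z_T-Z_s|^2|\mathcal F_s]\le C_M\epsilon^2$. By Chebyshev's inequality and \eqref{tight}, for small $\tau$,
\[
\tfrac12\PP[|Z_s-y|<\kappa]\le\PP[|Z_t-y|\le2\kappa]+e^{-(M+1)/\epsilon^2}.
\]
Letting $\tau\to0$, $\kappa\to0$ and $M\to\infty$ gives $L(t,y)\le L(s,y)$. In particular, $L(t,0)\le L(0,0)=0$. If $y$ lies between $0$ and $y'$, a minimizer for $(t,y')$ visits $y$ at some time $s\le t$, so $L(t,y)\le L(s,y)\le L(t,y')$. Positivity for $y\neq0$ follows from (i) with $s_0=0$, $s_1=t$ and a small $\lambda_1$ of the sign of $y$.

(iii) Use \eqref{reg} with $n\tau$ in place of $\tau$. Markov's inequality gives
\[
\PP[|U_t-\sigma_0^2|>Cn^{-\gamma}]\le\exp(-n^{-2H}/\epsilon^2),
\]
and the LDP lower bound yields the claim.
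\end{proof}

Part (i) bounds from below the cost saved by cutting a path short. The next lemma bounds from above the cost of prolonging it.

\begin{lemma}\label{forward}
Let $0\le s<t\le2$, $\delta=t-s$, $a>R_M\delta^\nu$ and
\[
c=\ell(s,x,a)+\frac{(y-x)^2}{2\delta(a-R_M\delta^\nu)} .
\]
Then $L(t,y)\wedge M\le c$. Moreover, if $c\le M$ and $y_\tau\to y$, then
\[
\liminf\epsilon^2\log\PP\big[|Z_t-y_\tau|\le3\epsilon\sqrt{a\delta}\big]\ge-c .
\]
\end{lemma}
\begin{proof}
It suffices to prove the second assertion. Let $0<\kappa<a-R_M\delta^\nu$ and $a_\pm=a\pm(R_M\delta^\nu+\kappa)$, so that $0<a_-<a_+<2a$. Put
\[
A=\{|Z_s-x|\vee|U_s-a|<\kappa\},\qquad T=\inf\{r\ge s\mid U_r\notin(a_-,a_+)\}\wedge t .
\]
On $A\cap\{T<t\}$ we have $[U]_\nu\ge R_M$. The process
\[
\vartheta_r=1_A1_{\{s<r\le T\}}\frac{(y_\tau-Z_s)/\delta+\mu U_r}{\epsilon\sqrt{U_r}}
\]
is bounded. By Girsanov's theorem, $\tilde B=B-\int_0^\cdot\vartheta\,\D r$ is a Brownian motion under the measure $\Q$ with
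\[
\frac{\D\Q}{\D\PP}=\exp\Big(\int\vartheta\,\D\tilde B+\frac12\int\vartheta^2\D r\Big).
\]
We have $\Q[A]=\PP[A]$ and the deterministic bound
\[
\frac{\epsilon^2}2\int\vartheta^2\D r\le c_\kappa+o(1),\qquad c_\kappa=\frac{(|y-x|+\kappa)^2}{2\delta a_-}.
\]
On $A\cap\{T=t\}$, we have $Z_t-y_\tau=\epsilon\int_s^T\sqrt U\,\D\tilde B$. By Chebyshev's inequality, the bounds
\[
\Big|\int_s^T\sqrt U\,\D\tilde B\Big|\le3\sqrt{a\delta},\qquad \int\vartheta\,\D\tilde B\le\epsilon^{-3/2}
\]
hold together with $\Q[\,\cdot\,|A]$-probability at least $7/9-O(\epsilon)$. Hence
\[
\PP\big[|Z_t-y_\tau|\le3\epsilon\sqrt{a\delta}\big]+e^{-(M+1)/\epsilon^2}\ge\tfrac12\PP[A]\,e^{-(c_\kappa+o(1))/\epsilon^2}.
\]
Now $\liminf\epsilon^2\log\PP[A]\ge-\ell(s,x,a)$, and $\ell(s,x,a)+c_\kappa<M+1$ for small $\kappa$. Letting $\kappa\to0$ finishes the proof.
\end{proof}

Together, the two bounds give a tangent plane from above. This is the analogue of the semiconcavity of a value function in optimal control \cite{CS}. Put $\theta=\nu/(2+\nu)$.

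\begin{lemma}\label{tangent}
For $M,a_*>0$ there are $C,r_0>0$, independent of $I$, with the following property. Let $L(1,y)\le M$, and let $(z,v)$ be a minimizer for $(1,y)$ with $a:=v_1\ge a_*$. Then there is $p$ with $|p|\le C$ such that, for $r:=|u|+|h|\le r_0$,
\begin{equation}\label{tan}
L(1+u,y+h)\le L(1,y)+ph-\tfrac12ap^2u+Cr^{1+\theta}.
\end{equation}
\end{lemma}
\begin{proof}
Let $R=R_{M+1}$, and fix $\delta_0\le1/2$ with $3R\delta_0^\nu\le a_*/2$. For $\delta\le\delta_0$, put
\[
w_\delta=(y-z_{1-\delta})/\delta,\qquad \ell_\delta=\ell(1-\delta,z_{1-\delta},v_{1-\delta}).
\]
On $[1-\delta,1]$ we have $|v-a|\le R\delta^\nu$. The mean slopes of $z$ on the two halves of this interval are $2w_\delta-w_{\delta/2}$ and $w_{\delta/2}$. Optimizing over $\lambda_1,\lambda_2$ in Lemma~\ref{back}(i) gives
\begin{equation}\label{t1}
\ell_\delta+\frac{\delta\{w_\delta^2+(w_{\delta/2}-w_\delta)^2\}}{2(a+R\delta^\nu)}\le L(1,y).
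\end{equation}
For $|u|\le\delta/2$, Lemma~\ref{forward} on $[1-\delta,1+u]$ gives
\begin{equation}\label{t2}
L(1+u,y+h)\wedge(M+1)\le\ell_\delta+\frac{(\delta w_\delta+h)^2}{2(\delta+u)(a-3R\delta^\nu)} .
\end{equation}
Comparing these for $u=h=0$, we find $|w_{\delta/2}-w_\delta|\le C\delta^{\nu/2}|w_\delta|$. Also $|w_{\delta_0}|\le C$ by \eqref{t1}. Thus, along $\delta=2^{-n}\delta_0$, the slopes are bounded and converge to some $w$, with $|w_\delta-w|\le C\delta^{\nu/2}$.

Set $p=w/a$. We have the identity
\[
\frac{(\delta w_\delta+h)^2}{\delta+u}-\delta w_\delta^2=2w_\delta h-w_\delta^2u+\frac{(h-uw_\delta)^2}{\delta+u}.
\]
For $r\le\delta/2$, \eqref{t1} and \eqref{t2} therefore yield
\[
L(1+u,y+h)\wedge(M+1)\le L(1,y)+ph-\tfrac12ap^2u+C\big(r\delta^{\nu/2}+r^2/\delta+\delta^{1+\nu}\big).
\]
For small $r>0$, choose $\delta=2^{-n}\delta_0$ with $\delta\le r^{2/(2+\nu)}<2\delta$. Then $r\le\delta/2$, and the error is at most $Cr^{1+\theta}$. The right side is less than $M+1$, so the truncation can be removed.
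\end{proof}

\subsection{Proof of Proposition~\ref{dens} and a local limit theorem}\label{sec:local}
Let $F^\varphi$ denote the continuous density of $\E[\varphi(U_1);Z_1\in\D y]$, and let $F=F^1$. Since $F^\varphi(y)=\tau^\beta f_\tau^\varphi(y\tau^\beta)$, Proposition~\ref{dens} is part of the next statement. We write $g(a,x)=(2\pi a)^{-1/2}e^{-x^2/(2a)}$.

\begin{proposition}\label{local}
For small $\tau$, $F^\varphi$ exists for all Lipschitz $\varphi$. For every limit action and $y_\tau\to y$, the following hold.
\begin{enumerate}
\item[(i)] If $\varphi\ge0$, then $\limsup\epsilon^2\log F^\varphi(y_\tau)\le-\inf_{a\in\supp\varphi}\ell(1,y,a)$.
\item[(ii)] $\lim\epsilon^2\log F(y_\tau)=-L(1,y)$.
\item[(iii)] For each $M$, $L(1,\cdot)\wedge M$ is Lipschitz, with a constant independent of $I$.
\item[(iv)] Suppose that $L(1,y)<\infty$ and that a compact interval $\mathcal A$ contains $v_1$ for every minimizer for $(1,y)$. Then $\E[\dist(U_1,\mathcal A)\,|\,Z_1=y_\tau]\to0$.
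\end{enumerate}
\end{proposition}
\begin{proof}
We first note that (iv) follows from (i) and (ii). Take $\varphi=(\dist(\cdot,\mathcal A)-\kappa)^+$. Since $I$ is good, the infimum in (i) exceeds $L(1,y)$, so $F^\varphi(y_\tau)/F(y_\tau)\to0$. The map $\varphi\mapsto F^\varphi(y_\tau)$ is linear and positive. Hence the upper limit in (iv) is at most $\kappa$, which is arbitrary.

It remains to prove existence, (i), the lower bound in (ii), and (iii). For (iii), it suffices to show that
\begin{equation}\label{lip}
L(1,y+h)\le L(1,y)+C|h|\quad\text{if }L(1,y)\le M\text{ and }|h|\le r_0,
\end{equation}
with $C,r_0$ depending only on $M$.

\medskip\noindent\textbf{Case (N1).}
Lemma~\ref{tangent} with $a_*=1/R_M$ gives \eqref{lip}. Let $\delta\in(0,1)$, $s=1-\delta$, and $A\in\mathcal F_s$ with $\PP[A]\ge e^{-M/\epsilon^2}$. Conditioning on $A$ increases $L^q$ norms by a factor of at most $\PP[A]^{-1/q}\le e^{2M}$. Therefore, for small $\tau$, Lemma~\ref{lem:dens} applies under $\PP[\,\cdot\,|A]$ to
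\[
a_r=U_{s+\delta r},\qquad Y_r=Z_{s+\delta r}/(\epsilon\sqrt\delta),
\]
with $K$ depending only on $M$, $\eta=K\delta^\gamma$ and $b\le\epsilon$. It shows that $\E[\varphi(U_1);A,Z_1\in\D y]$ has a density $F_A^\varphi$ with
\begin{equation}\label{FA}
\sup|F_A^\varphi|\le C\epsilon^{-1}\PP[A],\qquad [F_A^\varphi]_\alpha\le C\epsilon^{-2},
\end{equation}
where $\alpha=\gamma/(2+\gamma)$ and $C$ depends on $M,\delta,\varphi$. It also shows that
\begin{equation}\label{FAlow}
F_A^1(x)\ge\frac{\PP[A]}{\epsilon\sqrt\delta}\Big\{\E\Big[g\Big(U_s,\frac{x-Z_s}{\epsilon\sqrt\delta}\Big)\,\Big|\,A\Big]-C_M(\delta^\gamma+\epsilon)\Big\}.
\end{equation}
The choice $A=\Omega$ proves that $F^\varphi$ exists.

For (i), fix $M,\kappa>0$, put $N=4M/\alpha$, and choose $\delta$ with $R_N\delta^\nu\le\kappa$. Let
\[
A=\{|Z_s-y|\le2\kappa,\ \dist(U_s,\supp\varphi)\le\kappa\}\cup\{B_s>x_\tau\},
\]
where $x_\tau$ is chosen so that the last event has probability $e^{-M/\epsilon^2}$. By \eqref{tight}, the increments of $Z$ and $U$ over $[s,1]$ are at most $\kappa$ in absolute value, except with probability $e^{-N/\epsilon^2}$. Hence
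\[
\PP[A]\le\PP[|Z_1-y|\le3\kappa,\ \dist(U_1,\supp\varphi)\le2\kappa]+2e^{-M/\epsilon^2}.
\]
For the same reason, and by the Cauchy--Schwarz inequality, the nonnegative function $G=F^\varphi-F_A^\varphi$ has integral at most $Ce^{-N/(2\epsilon^2)}$ over $[y-\kappa,y+\kappa]$. With $r=e^{-N/(4\epsilon^2)}$, \eqref{FA} gives
\[
G(y_\tau)\le\frac1{2r}\int_{y_\tau-r}^{y_\tau+r}G(x)\,\D x+C\epsilon^{-2}r^\alpha\le C\epsilon^{-2}e^{-M/\epsilon^2}.
\]
Thus $F^\varphi(y_\tau)\le C\epsilon^{-2}\PP[A]$. Apply the LDP upper bound, and then let $\kappa\to0$ and $M\to\infty$.

For the lower bound, let $L(1,y)<M$. Lemma~\ref{tangent} gives
\[
\limsup_{\delta\to0}L(1-2\delta,y)\le L(1,y).
\]
For small $\delta$, a minimizer for $(1-2\delta,y)$ therefore has $v_{1-2\delta}\in[1/R_M,R_M]$. By Lemma~\ref{forward} with $x=y$, the event $A=\{|Z_{1-\delta}-y_\tau|\le3\epsilon\sqrt{R_M\delta}\}$ satisfies
\[
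\liminf\epsilon^2\log\PP[A]\ge-L(1-2\delta,y)>-M .
\]
By Markov's inequality, $\PP[1/(4K)\le U_{1-\delta}\le4K\,|\,A]\ge1/2$. At $x=y_\tau$, the expectation in \eqref{FAlow} is thus bounded below by a positive constant depending only on $M$. For small $\delta$, we obtain $\liminf\epsilon^2\log F(y_\tau)\ge-L(1-2\delta,y)$. Now let $\delta\to0$.

\medskip\noindent\textbf{Case (N2).}
Given $(V,W)$, the variable $Z_1$ is Gaussian with some mean $m$ and variance $\epsilon^2D$, where $D=(1-\rho^2)\int_0^1U_r\D r$. We have $\|m\|_q\le\|Z_1\|_q\le C$. Since $U_0=\sigma_0^2$, we also have $1/D\le C(1+[U]_\nu)^{1/\nu}$, and so $\|1/D\|_{\nu q}\le C$. Hence
\[
F^\varphi(x)=\E[\varphi(U_1)g(\epsilon^2D,x-m)]
\]
is continuous by dominated convergence.

For $a,\kappa>0$, consider the interval of length $\kappa\wedge\sqrt a$ that starts at $x$ and points toward $0$. Its points $x'$ satisfy $x'^2\le x^2+a$, so
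\[
g(a,x)\le2(\kappa^{-1}+a^{-1/2})\int_{x-\kappa}^{x+\kappa}g(a,x')\,\D x' .
\]
By H\"older's inequality, for fixed $n>1$ and small $\tau$,
\[
F^\varphi(y_\tau)\le C\epsilon^{-1}\PP[|Z_1-y|\le2\kappa,\ U_1\in\supp\varphi]^{1-1/n}.
\]
Letting $\tau\to0$, $\kappa\to0$ and $n\to\infty$ proves (i).

Let $L(1,y)\le M$, so that $|y|\le R_M$. Choose $R\ge R_M$, depending only on $M$, such that $\PP[|m|\vee D^{-1}>R]\le e^{-(M+1)/\epsilon^2}$. Outside this event, $x\mapsto\epsilon^2\log g(\epsilon^2D,x-m)$ is Lipschitz on $[y-1,y+1]$ with constant $K=R(2R+1)$. For $|x-y|\le1$ and $\kappa\le1$, integration over $(y-\kappa,y+\kappa)$ gives
\[
2\kappa F(x)\ge e^{-K(|x-y|+\kappa)/\epsilon^2}\big(\PP[|Z_1-y|<\kappa]-e^{-(M+1)/\epsilon^2}\big).
\]
Let $\tau\to0$ and then $\kappa\to0$. The choice $x=y_\tau$ gives the lower bound in (ii). The choice $x=y+h$, together with (i), gives \eqref{lip}.
\end{proof}

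\begin{lemma}\label{imp}
For every limit action and $y\ne0$, we have $\simp(\tau,y\tau^\beta)\to|y|/\sqrt{2L(1,y)}$.
\end{lemma}
\begin{proof}
Let $O_\tau$ be the out-of-the-money price, and first let $y>0$. Let $T$ be the first time at which $Z$ reaches $R_M$. Since $e^X$ is a nonnegative supermartingale, $\E[e^{X_\tau};T\le1]\le e^{R_M}\PP[T\le1]$. Therefore, for $y'>y$,
\[
(y'-y)\tau^\beta\,\PP[Z_1>y']\le O_\tau\le e^{R_M}\big(\PP[Z_1\ge y]+e^{-(M+1)/\epsilon^2}\big).
\]
For $y'<y<0$, we have instead
\[
e^{y'}(y-y')\tau^\beta\,\PP[Z_1<y']\le O_\tau\le\PP[Z_1\le y].
\]
The function $L(1,\cdot)$ is monotone on each half-line and continuous into $[0,\infty]$. Hence $\epsilon^2\log O_\tau\to-L(1,y)$. For a constant volatility $\sigma$, the same limit is $-y^2/(2\sigma^2)$. The claim follows because the Black--Scholes price increases with $\sigma$.
\end{proof}

\subsection{Proof of Theorems~\ref{equiv} and~\ref{formula}}\label{sec:main}
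Let $\lo(y)$ and $\up(y)$ be the lower and upper limits of $-\epsilon^2\log F(y)$ as $\tau\to0$ without restriction. By Proposition~\ref{local}(ii), they are the minimum and the maximum of $L(1,y)$ over all limit actions, and both are attained. Thus they vanish only at $0$, are monotone on each half-line, and are Lipschitz after truncation at any level. By \eqref{scale}, every limit action satisfies
\begin{equation}\label{sandwich}
\lo(y)\le\tilde L(t,y):=t^{2H}L(t,t^\beta y)\le\up(y),\qquad 0<t\le2 .
\end{equation}
By Lemma~\ref{imp} and $\epsilon^2\log\tau\to0$, each of (a) and (b) is equivalent to
\begin{equation}\label{star}
\lo=\up<\infty\quad\text{on }J.
\end{equation}
In that case, $\Lambda=\lo=y^2/(2\chi^2)$. If $t^{-\beta}X_t$ satisfies the LDP with rate function $\Lambda$, then $L(1,\cdot)=\Lambda$ for every limit action. So \eqref{star} holds on $\{\Lambda<\infty\}$, which is an open interval containing $0$. We divide the rest of the proof into four claims.

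\begin{description}
\item[(Claim 1)] For each $M$, $L\wedge M$ is Lipschitz on $[1/2,2]\times\R$. If $L$ is finite and differentiable at $(1,y)$, then every minimizer for $(1,y)$ satisfies
\begin{equation}\label{hj0}
\partial_tL(1,y)+\tfrac12v_1\,\partial_yL(1,y)^2=0 .
\end{equation}
\begin{proof}
By Proposition~\ref{local}(iii) and \eqref{scale}, $L(s,\cdot)\wedge M$ has a Lipschitz constant $K$ that is independent of $I$ and of $s\in[1/2,2]$. Let $1/2\le s<t\le2$ and $L(t,y)\le M$, and take a minimizer for $(t,y)$. Lemma~\ref{back}(ii), and Lemma~\ref{back}(i) with $\lambda_1=\pm K$, give
\begin{equation}\label{time}
\begin{split}
L(t,y)\le L(s,y)\wedge M&\le L(s,z_s)+K|y-z_s|\\
&\le L(t,y)+\frac{K^2}2\int_s^tv_r\,\D r .
\end{split}
\end{equation}
If $L(t,y)>M$, then also $L(s,y)>M$. Together with \eqref{level}, this proves the Lipschitz property. Equation \eqref{hj0} follows from Lemma~\ref{tangent} if $v_1>0$, and from \eqref{time} with $M>L(1,y)$ if $v_1=0$.
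\end{proof}

\item[(Claim 2)] On $J_0=\{\lo<\infty\}$, the function $\lo$ has the differentiability properties in Theorem~\ref{formula}(i). Define $\mathcal K$, $\Sigma_\pm$ and $\mathcal A$ from $\lo$. Then $\Sigma_\pm$ and $1/\Sigma_\pm$ are locally bounded on $J_0$ and continuous at each point outside $\mathcal K$. If $y\in J_0$ and $L(1,y)=\lo(y)$, then every minimizer for $(1,y)$ has $v_1\in\mathcal A(y)$.
\begin{proof}
Let $y$ range over a compact subinterval of $J_0\setminus\{0\}$ on which $\lo<M$. Take a limit action with $L(1,y)=\lo(y)$ and any minimizer, and put $a=v_1$. By \eqref{sandwich} and monotonicity, $L(s,y)\ge s^{-2H}\lo(y)$ for $s<1$. Inserting this in \eqref{time} and letting $s\uparrow1$, we get
\[
4H\lo(y)/K^2\le a\le R_M .
\]
Hence Lemma~\ref{tangent} applies with constants uniform in $y$. Taking $u=0$ gives
\begin{equation}\label{semi}
\lo(y+h)\le\lo(y)+ph+C|h|^{1+\theta},\qquad |h|\le r_0 .
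\end{equation}
Taking $y+h=(1+u)^\beta y$ and using \eqref{sandwich} gives
\[
(1+u)^{-2H}\lo(y)\le\lo(y)+(\beta yp-\tfrac12ap^2)u+o(u).
\]
Since $u$ can have either sign, it follows that
\begin{equation}\label{key}
\tfrac12ap^2=2H\lo(y)+\beta yp .
\end{equation}
By \eqref{semi} and monotonicity, $yp\ge0$. Then \eqref{key} gives $p^2\ge4H\lo(y)/R_M$.

Fix one such pair $(a(y),p(y))$ for each $y$. Adding \eqref{semi} at two nearby points $x<x'$ gives
\[
p(x')-p(x)\le2C(x'-x)^\theta .
\]
Therefore the bounded function $p$ has one-sided limits everywhere, and so has at most countably many discontinuities. By \eqref{semi}, $p=\lo'$ wherever the derivative exists. Since $\lo$ is locally Lipschitz, it is an integral of $p$, and $\lo'_\pm(y)=p(y\pm)$. By \eqref{key}, $\Sigma_\pm(y)^2=a(y\pm)$.

Any $p$ satisfying \eqref{semi} lies in $[\lo'_+(y),\lo'_-(y)]$. The function $p\mapsto(4H\lo(y)+2\beta yp)/p^2$ is monotone on $\{yp>0\}$. Hence \eqref{key} shows that $a\in\mathcal A(y)$ for every minimizer. This proves the claim away from $0$. Finally, $\lo(y)\to0$ as $y\to0$. Lemma~\ref{back}(iii) thus shows that $\Sigma_\pm(y)\to\sigma_0$, and that minimizers for $(1,0)$ have $v_1=\sigma_0^2$.
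\end{proof}
\end{description}

Put
\[
\mathcal H(y,\lambda,p)=\tfrac12\Sigma_+(y)^2p^2-\beta yp-2H\lambda .
\]
By \eqref{Spm}, $\mathcal H(y,\lo,\lo')=0$ almost everywhere on $J_0$. For a constant $\sigma>0$,
\begin{equation}\label{quad}
\mathcal H\Big(y,\frac{y^2}{2\sigma^2},\frac y{\sigma^2}\Big)=\frac{y^2}{2\sigma^4}\big(\Sigma_+(y)^2-\sigma^2\big).
\end{equation}

\begin{description}
\item[(Claim 3)] Condition \eqref{star} implies (c) and Theorem~\ref{formula}.
\begin{proof}
Under \eqref{star}, every limit action has $L(1,\cdot)=\lo$ on $J$. Claim~2 and Proposition~\ref{local}(iv) give \eqref{conc} along a subsequence of any sequence, and hence as $t\to0$. This proves (c), part (i), and the convergence in part (ii).

By \eqref{quad} and Lemma~\ref{lem:comp}, $\chi(y)$ lies between the infimum and the supremum of $\Sigma_+$ on the segment from $0$ to $y$. So $\chi$ is continuous at $0$. Let $d=y/\chi$, so that $\Lambda=d^2/2$. Off $\mathcal K\cup\{0\}$ we have $d'>0$, and the equation $\mathcal H(y,\Lambda,\Lambda')=0$ becomes
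\[
\tfrac12\Sigma^2d'^2-\beta\chi d'-H=0 .
\]
Solving for $\Sigma$ gives \eqref{inv}. Solving for $d'$ and integrating gives \eqref{bbf}. Conversely, let $\chi_1$ be a positive continuous solution of \eqref{bbf}. Then $\Lambda_1=y^2/(2\chi_1^2)$ is locally Lipschitz, is monotone on each half-line, and satisfies $\mathcal H(y,\Lambda_1,\Lambda_1')=0$ almost everywhere. Lemma~\ref{lem:comp} gives $\Lambda_1=\Lambda$.
\end{proof}

\item[(Claim 4)] Statement (c) implies \eqref{star}.
\begin{proof}
Let $J_1=J\cap\{\up<\infty\}$, an open interval containing $0$. Let $J_2$ be the set of $y\in J_1\setminus\mathcal K$ at which the limit in (c) exists; it has full measure in $J_1$. For $y\in J_2$, choose a limit action with $L(1,y)=\lo(y)$. Claim~2 and Proposition~\ref{local}(iv) show that $\Sigma(y)=\Sigma_+(y)$.

Now take any limit action. By Claim~1, $\tilde L$ is locally Lipschitz on $(1/2,2)\times J_1$. Suppose that it is differentiable at $(1,y)$, with $y\in J_2$. By Proposition~\ref{local}(iv), $\Sigma(y)^2$ lies in the convex hull of the terminal variances of the minimizers for $(1,y)$. Since \eqref{hj0} is affine in $v_1$, it holds with $\Sigma_+(y)^2$ in place of $v_1$. This is the case $t=1$ of
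\begin{equation}\label{hj}
t\,\partial_t\tilde L+\mathcal H(y,\tilde L,\partial_y\tilde L)=0 .
\end{equation}
By \eqref{scale}, $\tilde L^*(s,y)=\tilde L(ts,y)$. Applying the same argument to $I^*$ and using Rademacher's theorem, we see that \eqref{hj} holds almost everywhere on $(1/2,2)\times J_1$.

Fix $y\in J_2$ at which $\bar p=\up'(y)$ exists, and a limit action with $L(1,y)=\up(y)$. Put
\[
\bar{\mathcal H}=\mathcal H(y,\up(y),\bar p),\qquad c=\Sigma_+(y)^2\bar p-\beta y .
\]
The function $\mathcal H$ is convex in $p$, $\Sigma_+$ is continuous at $y$, and the gradient of $\tilde L$ is locally bounded. So \eqref{hj} implies
\[
\partial_t\tilde L+c\,\partial_y\tilde L\le c\bar p-\bar{\mathcal H}+o(1)
\]
almost everywhere, where $o(1)$ tends to $0$ with the distance to $(1,y)$. By Fubini's theorem, we can integrate this along almost every segment of direction $(1,c)$. By continuity, the resulting bound holds on every such segment. With \eqref{sandwich}, this gives, as $u\downarrow0$,
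\[
\up(y)-\up(y-cu)\le\tilde L(1,y)-\tilde L(1-u,y-cu)\le(c\bar p-\bar{\mathcal H})u+o(u).
\]
The left side is $c\bar pu+o(u)$, so $\bar{\mathcal H}\le0$. Thus $\mathcal H(y,\up,\up')\le0$ almost everywhere on $J_1$, and Lemma~\ref{lem:comp} gives $\up\le\lo$ there.

Suppose that an endpoint $y_*$ of $J_1$ belongs to $J$. By (c), there is $\sigma>0$ such that $\Sigma_+\ge\sigma$ almost everywhere between $0$ and $y_*$. By \eqref{quad} and Lemma~\ref{lem:comp}, $\up(y)\le y^2/(2\sigma^2)$ there. Since $\up$ is continuous into $[0,\infty]$, it is finite near $y_*$, a contradiction. Hence $J_1=J$.
\end{proof}
\end{description}
Both theorems now follow from Claims~3 and~4.\qed

\appendix
\section{Two auxiliary lemmas}
The first lemma uses the one-step Euler approximation of Fournier and Printems \cite{FP}, compared across dyadic scales to obtain a uniform bound.

\begin{lemma}\label{lem:dens}
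Let $\gamma\in(0,1/2]$, $k=10/\gamma$, $0\le\eta\le K$ and $0\le b\le1$. Let $a$ be a nonnegative continuous adapted process on $[0,1]$ with
\[
\|a_t\|_k\vee\|1/a_t\|_k\le K,\qquad\|a_t-a_s\|_k\le\eta|t-s|^\gamma .
\]
Let $Y_t=Y_0+\int_0^t\sqrt a\,\D B-b\int_0^ta\,\D r$, where $Y_0$ is $\mathcal F_0$-measurable. For Lipschitz $\varphi$, the measure $\E[\varphi(a_1);Y_1\in\D y]$ has a density $P^\varphi$ such that
\[
\sup_y\big|P^\varphi(y)-\E[\varphi(a_0)g(a_0,y-Y_0)]\big|\le C(\eta+b)
\]
and $\sup|P^\varphi|+[P^\varphi]_{\gamma/(2+\gamma)}\le C$. Here $C$ depends only on $\gamma,K,\varphi$.
\end{lemma}
\begin{proof}
Let $t_n=1-2^{-n}$ and $\hat Y_n=Y_{t_n}+\sqrt{a_{t_n}}(B_1-B_{t_n})$. The measure $\E[\varphi(a_{t_n});\hat Y_n\in\D y]$ has the density
\[
P_n^\varphi(y)=\E[\varphi(a_{t_n})g(2^{-n}a_{t_n},y-Y_{t_n})].
\]
It is bounded and is Lipschitz with constant $C2^n$. Put $D_n=\sup P_n^1$.

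Fix $n$, write $s=t_n$, $t=t_{n+1}$ and $h=2^{-n-1}$, and set
\begin{gather*}
\tilde Y=Y_s+\sqrt{a_s}(B_t-B_s),\qquad \zeta=(y-\tilde Y)/\sqrt h,\\
\Delta=(Y_t-\tilde Y)/\sqrt h,\qquad N=(\hat Y_n-\tilde Y)/\sqrt h .
\end{gather*}
With $G(a,x)=\varphi(a)g(a,x)$, conditioning on $\mathcal F_t$ gives
\[
P_{n+1}^\varphi(y)-P_n^\varphi(y)=h^{-1/2}\,\E[G(a_t,\zeta-\Delta)-G(a_s,\zeta)] .
\]
Let $\psi(x)=1/(1+x^2)$. Direct differentiation gives $|\nabla G(a,x)|\le C(a+1/a)^2\psi(x)$. Also $\psi(x)\le2(1+u^2)\psi(x+u)$ for all $x,u$. Hence the integrand is bounded in absolute value by $C\,\Xi\,\psi(\zeta-N)$, where
\[
\Xi=(a_s+a_t+1/a_s+1/a_t)^2\,(|a_t-a_s|+|\Delta|)\,(1+|\Delta|+|N|)^2 .
\]
Since $|\sqrt{a_r}-\sqrt{a_s}|\le|a_r-a_s|/\sqrt{a_s}$, the BDG inequality gives $\|\Delta\|_{k/2}\le C(\eta+b)h^\gamma$. Estimating each of the five factors of $\Xi$ in $L^{k/2}$, we get $\|\Xi\|_{1/\gamma}\le C(\eta+b)h^\gamma$. Moreover, $\zeta-N=(y-\hat Y_n)/\sqrt h$, so $\E[\psi(\zeta-N)]\le\pi\sqrt hD_n$. H\"older's inequality and $\psi\le1$ yield
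\[
\sup|P_{n+1}^\varphi-P_n^\varphi|\le C(\eta+b)h^{\gamma-1/2}(\sqrt hD_n)^{1-\gamma}\le C(\eta+b)2^{-n\gamma/2}(1+D_n).
\]

For $\varphi=1$, this gives $1+D_{n+1}\le(1+C2^{-n\gamma/2})(1+D_n)$, so $D_n\le C$. Therefore $P_n^\varphi$ converges uniformly to some $P^\varphi$, with error at most $C(\eta+b)2^{-n\gamma/2}$. Since $\hat Y_n\to Y_1$ almost surely and $\varphi(a_{t_n})\to\varphi(a_1)$ in $L^1$, the limit is the required density. The case $n=0$ gives the first estimate and the bound on $\sup|P^\varphi|$. The H\"older bound follows by optimizing over $n$ in
\[
|P^\varphi(y)-P^\varphi(y')|\le C(2^n|y-y'|+2^{-n\gamma/2}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:comp}
Let $S>0$ be measurable on $[0,y_0]$, with $S$ and $1/S$ bounded. Put $\mathcal H(y,\lambda,p)=\frac12S(y)^2p^2-\beta yp-2H\lambda$. Let $\Lambda_1,\Lambda_2$ be Lipschitz and nondecreasing on $[0,y_0]$, and vanish exactly at $0$. If
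\[
\mathcal H(y,\Lambda_1,\Lambda_1')\le0\le\mathcal H(y,\Lambda_2,\Lambda_2')\quad\text{almost everywhere},
\]
then $\Lambda_1\le\Lambda_2$. The reflected statement holds on $[-y_0,0]$.
\end{lemma}
\begin{proof}
For $\lambda>0$, the polynomial $\mathcal H(y,\lambda,\cdot)$ has one negative root and the positive root
\[
\Psi(y,\lambda)=\big(\beta y+\sqrt{\beta^2y^2+4HS(y)^2\lambda}\big)/S(y)^2 .
\]
Thus $\Lambda_1'\le\Psi(y,\Lambda_1)$ and $\Lambda_2'\ge\Psi(y,\Lambda_2)$. From $c\sqrt\lambda\le\Psi\le C(y+\sqrt\lambda)$, we get $\Lambda_1\le Cy^2$ and $\Lambda_2\ge cy^2$, with new positive constants. So $m=1\vee\sup(\Lambda_1/\Lambda_2)$ is finite. The function $\Psi$ increases in $\lambda$, and $\Psi(y,m\lambda)\le\sqrt m\,\Psi(y,\lambda)$. Hence $\Lambda_1'\le\sqrt m\,\Lambda_2'$. Integration gives $m\le\sqrt m$, so $m=1$.
\end{proof}

\section{Proof of Corollary~\ref{skew}}\label{app:skew}
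If $\chi$ is $C^1$ near $0$, the expansion of $\Sigma$ follows from \eqref{inv}. In general, put $e=\chi-\sigma_0$ and $e^*(y)=\sup_{|x|\le|y|}|e(x)|$, which tends to $0$ with $y$. Divide \eqref{bbf} by $y$ and expand both sides around $(\chi,\Sigma)=(\sigma_0,\sigma_0)$. Using $\beta^2+2H=(1-\beta)^2$, we obtain
\[
(1-\beta)e(y)+\frac\beta y\int_0^ye(x)\,\D x=\frac{sy}2+o(y)+O(e^*(y)^2).
\]
Since $(1-\beta)-\beta=2H>0$, taking suprema gives $e^*(y)=O(y)$. The right side is therefore $sy/2+o(y)$. The linear function $e_0(y)=sy/(2-\beta)$ makes the left side equal to $sy/2$. Subtracting and taking suprema again gives $e-e_0=o(y)$. Finally, $2-\beta=H+3/2$.\qed

\section{Proof of Proposition~\ref{check}}\label{app:reg}
Fix $n\ge2$, and let $q=n\tau^{-2H}$ and $s\le t\le\tau\le1$. In both cases, the BDG inequality gives
\[
\|Y_t\|_q^2\le C+Cq\int_0^t(t-r)^{2H-1}(1+\|Y_r\|_q^2)\,\D r .
\]
The same inequality holds for $Y$ killed on leaving a large ball, so we may assume that these norms are bounded. Since $q\tau^{2H}=n$, Gronwall's lemma for weakly singular kernels gives $\|Y_t\|_q\le C_n$. A second use of the BDG inequality gives
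\[
\|Y_t-Y_s\|_q\le C_n\sqrt q\,(t-s)^H\le C_n((t-s)/\tau)^H .
\]
In case (ii), each component of $Y_t$ is a bounded term plus a sub-Gaussian variable with variance parameter $C\tau^{2H}$. Hence $\|e^{\kappa|Y_t|}\|_q\le C_{n,\kappa}$ for every $\kappa>0$.

As $n$ is arbitrary, H\"older's inequality shows in both cases that $\Phi_t=\phi(t^{2H},Y_t)$ satisfies
\[
\|\Phi_t\|_q\le C_n,\qquad\|\Phi_t-\Phi_s\|_q\le C_n((t-s)/\tau)^H .
\]
Under the additional hypothesis, it also gives $\|1/\Phi_t\|_q\le C_n$, and hence (N1). Since $\sigma$ is bounded,
\[
\|X_t-X_s\|_q\le C_n\sqrt{q(t-s)}\le C_n\tau^\beta((t-s)/\tau)^{1/2}.
\]
Since $\sigma^2$ is bounded and Lipschitz, H\"older's inequality gives \eqref{reg} with $\gamma=H$.\qed

\renewcommand\refname{Bibliography}
\end{document}
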